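\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gout}{\fg_{\rm out}}
\newcommand{\nc}{\mathbb C}
\newcommand{\nz}{\mathbb Z}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
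\numberwithin{equation}{section}

\begin{document}
\title[Parent Hamiltonians of chiral spin liquids]
{Parent Hamiltonians of chiral spin liquids on the torus with arbitrary power-law decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra, every level and every periodic planar lattice, we
construct a spin interaction whose zero energy states on each sufficiently large
torus are exactly the conformal blocks of the WZW model. It is invariant under
translations and spin rotations, couples a bounded number of spins, and decays
with any prescribed power of the distance. For $SU(2)$ and spin $k/2$, the ground
states are precisely the $k+1$ chiral spin liquids of Kalmeyer--Laughlin and
Greiter--Thomale. No frustration-free interaction of finite range has this
property. The proofs rest on a description of conformal blocks in any genus by
explicit equations in a finite dimensional tensor product.
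\end{abstract}
\maketitle

\section{Introduction}

The chiral spin liquid of Kalmeyer and Laughlin \cite{KL} is a singlet state of
spins $\frac12$ on a planar lattice, obtained by restricting the bosonic Laughlin
wave function to the sites. It is the basic example of a magnet with fractional
statistics. Its analogues of spin $k/2$, due to Greiter and Thomale \cite{GT}, are
models for non-Abelian statistics. All these states belong to the $SU(2)$
Wess--Zumino--Witten (WZW) model of level $k$, and their topological nature shows
itself on a torus, where there are $k+1$ of them.

A \emph{parent Hamiltonian} is one which has these states, and no others, as its
ground states. The search for it goes back to Laughlin \cite{L}, whose proposal
was later found to contain an error \cite{S}. Schroeter, Kapit, Thomale and
Greiter \cite{SKTG,TKSG} gave a long-ranged Hamiltonian for spin $\frac12$ on the
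periodic square lattice, and tested the absence of further ground states
numerically on $16$ sites. The Hamiltonian of Greiter, Schroeter and Thomale
\cite{GST} covers all spins, but it is exact only in the thermodynamic limit, also
with periodic boundary conditions. Nielsen, Cirac and Sierra \cite{NCS1,NCS2}
found that null vectors of the affine Lie algebra give exact annihilation
operators in genus zero. Their method, on which we build, was developed further
in \cite{TNS,BQ,GCSN,QR}. These operators decay only as the inverse distance, and
the local models derived from them \cite{NSC,GCSN} are approximations. On the
torus the level one wave functions are known \cite{NS}, but the null vector
equations no longer close, because the Ward identities contain the zero modes of
the currents \cite{Ber,FW}.

Three questions thus remain: whether there is an exact parent Hamiltonian on a
finite torus for every spin, whether its degeneracy can be proved to be the
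topological one, and whether its interactions can be made to decay fast. We answer
them together, for any simple Lie algebra $\fg$. Put $d=\dim\fg$, and call a
dominant weight \emph{saturated} if its value on the coroot of the highest root
equals the level $k$. For $\fsl_2$ this means spin $k/2$. Our results fall into
two groups.

\medskip
\noindent{\bf 1. Conformal blocks.}
Consider a compact Riemann surface of genus $g$ with distinct marked points, at
least $\max\{1,(d+1)g\}$ of which carry saturated weights. We show that a
conformal block is determined by its values on primary fields, and we give linear
equations that characterize these values (Theorem \ref{blocks}). The equations
contain no zero modes, and nothing is assumed on the position of the points. In
genus zero such descriptions are classical \cite{FSV,Bea}. The description in
genus one studied in \cite{FW} uses functions of additional variables.

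\medskip
\noindent{\bf 2. Parent Hamiltonians.}
Fix a periodic set of sites in the plane, a saturated weight and an integer
$M\ge2$.

\noindent{\bf Existence and degeneracy.}
We construct one interaction on the infinite lattice, invariant under
translations and spin rotations. Each of its terms couples at most $dM+3$ spins,
and the terms of diameter at least $R$ that touch a given site have total norm
$O(R^{1-M})$ (Proposition \ref{decay}). On every torus above an explicit size it
gives a sum of positive operators whose common kernel is exactly the space of
conformal blocks (Theorem \ref{torus}). For $SU(2)$ and an even number of sites
this kernel has dimension $k+1$ and consists of the chiral spin liquids above
(Propositions \ref{KLstates} and \ref{GTstates}). Without the decay estimate, the
construction works in any genus (Theorem \ref{anygenus}).

\noindent{\bf Necessity of the tails.}
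On a torus with $N$ sites, each of these ground states has a reduced density
matrix of full rank on every set of at most $(N-1)/(d+1)$ sites. Hence there is no
frustration-free parent Hamiltonian of finite range (Theorem \ref{rank} and
Corollary \ref{nogo}).

\medskip
Section 2 fixes notation and states the known results that we use. Section 3
proves the equations for conformal blocks. Section 4 constructs the Hamiltonians,
determines their ground states and gives examples. Section 5 lists what remains
open; in particular, we prove nothing about a spectral gap. Appendix A contains a
lemma on general position, and Appendix B the formulas for elliptic functions.

Rapidly decaying exact models are known when the spin rotation symmetry is given
up. Kapit and Mueller \cite{KM} realized lattice Laughlin states with Gaussian
hopping, and Shen, Ji and Wang \cite{SJW} have recently constructed two-spin
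parent Hamiltonians for partially magnetized chiral spin liquids. The states
considered here are singlets.

\section{Review of conformal blocks}

\subsection{Integrable modules}
Let $G$ be the simply connected complex group with simple Lie algebra $\fg$, and
let $B$ be a Borel subgroup. Let $\theta$ be the highest root. Normalize the
invariant form by $(\theta,\theta)=2$, choose root vectors with
$(e_\theta,f_\theta)=1$, and put $h_\theta=[e_\theta,f_\theta]$. Fix a maximal
compact subgroup $G_c$ and an orthonormal basis $\tau^1,\dots,\tau^d$ of
$\sqrt{-1}\,{\rm Lie}\,G_c$.

Fix an integer $k\ge1$. Let $P_k$ be the set of dominant weights with
$\lambda(h_\theta)\le k$; the saturated ones are those with $\lambda(h_\theta)=k$.
We write $V_\lambda$ for the irreducible $\fg$-module with highest weight vector
$v_\lambda$, $\bV_\lambda$ for the module of level $k$ over the affine Lie algebra
induced from $V_\lambda$, and $L_\lambda$ for its irreducible quotient.

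Let $X$ be a compact connected Riemann surface of genus $g$, with distinct points
$p_1,\dots,p_N$ ($N\ge1$), local coordinates $z_i$ at $p_i$, and weights
$\lambda_i\in P_k$. Set
\[
\hat\fg_N=\bigoplus_{i=1}^N\fg\otimes\nc((z_i))\oplus\nc\mathbf c,\qquad
\fp=\bigoplus_{i=1}^N\fg\otimes\nc[[z_i]],\qquad
\cU=U(\hat\fg_N)/(\mathbf c-k).
\]
Different summands commute, and
\[
[az_i^m,bz_i^n]=[a,b]z_i^{m+n}+m\delta_{m+n,0}(a,b)\mathbf c .
\]
An element $b\in\fp$ acts on $V=\bigotimes_iV_{\lambda_i}$ through its constant
term $b(0)\in\fg^N$, and
$\bV=\bigotimes_i\bV_{\lambda_i}=\cU\otimes_{U(\fp)}V$.

Let $\gout$ be the Lie algebra of meromorphic functions $X\to\fg$ with poles only
at the $p_i$. By the residue theorem, Laurent expansion makes it a subalgebra of
$\hat\fg_N$.

\begin{defn}[\cite{TUY}]
The space $\cB$ of \emph{conformal blocks} consists of the $\gout$-invariant
linear forms on $\bigotimes_iL_{\lambda_i}$. We denote by $\res:\cB\to V^*$ the
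restriction to $V$.
\end{defn}

Let $\cS$ be the set of indices $i$ for which $\lambda_i$ is saturated, and put
\[
\bV'=\bigotimes_{i\in\cS}L_{\lambda_i}\otimes\bigotimes_{i\notin\cS}\bV_{\lambda_i}.
\]

\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] If $\lambda$ is saturated, the kernel of $\bV_\lambda\to L_\lambda$ is
generated by $(e_\theta z^{-1})v_\lambda$.
\item[(ii)] If $\cS\neq\emptyset$, every $\gout$-invariant linear form on $\bV'$
factors through $\bigotimes_iL_{\lambda_i}$.
\item[(iii)] If $g=1$, then
\[
\dim\cB=\sum_{\mu\in P_k}\prod_{i=1}^N\chi_{\lambda_i}(s_\mu),\qquad
s_\mu=\exp\Bigl(2\pi\sqrt{-1}\,\frac{\mu+\rho}{k+h^\vee}\Bigr).
\]
Here $\chi_\lambda$ is the character of $V_\lambda$, $\rho$ is the half sum of the
positive roots and $h^\vee$ is the dual Coxeter number.
\end{enumerate}
\end{thm}

For (i) see \cite[(1.6)]{Bea}, and for (ii) see \cite[Proposition 2.3 and
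(3.4)]{Bea}. Part (iii) is the Verlinde formula in genus one; see \cite{Ku}.

\subsection{Coherent states}
For $x=(x_1,\dots,x_N)\in G^N$ put
\[
v(x)=x_1v_{\lambda_1}\otimes\dots\otimes x_Nv_{\lambda_N},\qquad
e_i=e_i(x)=\Ad(x_i)e_\theta .
\]
The vectors $v(x)$ span $V$, even when $x$ runs only over a Zariski dense set.
Since $G$ acts on $\bV_\lambda$, Theorem \ref{known}(i) shows that
\begin{equation}\label{null}
\ker(\bV\to\bV')=\sum_{i\in\cS}\ \sum_{x\in G^N}\cU\,(e_i(x)z_i^{-1})\,v(x).
\end{equation}

Let $Y=(G/B)^N$. For a Zariski open set $\Omega\subset Y$ and an $N$-tuple $\mu$
of weights, let $\cO_\mu(\Omega)$ be the space of regular functions $\varphi$ on
the preimage of $\Omega$ in $G^N$ such that $\varphi(xb)=\mu(b)\varphi(x)$ for
$b\in B^N$. These are the sections of a line bundle on $Y$. They form a right
$\fg^N$-module under
\[
(\varphi\cdot\xi)(x)=\frac{d}{dt}\varphi(e^{t\xi}x)\Big|_{t=0}.
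\]
Write $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_N)$. By the Borel--Weil theorem,
sending $\psi$ to the function $\psi(v(x))$ identifies $V^*$ with
$\cO_{\boldsymbol\lambda}(Y)$. Under this identification
$(\psi\cdot\xi)(x)=\psi(\xi v(x))$.

\section{The equations of conformal blocks}

\subsection{The main statement}
\begin{defn}
For $x\in G^N$, let $\cA_x$ be the space of those $A\in\gout$ whose expansions
have the form
\[
A=c_ie_i(x)z_i^{-1}+A_i+O(z_i),\qquad c_i\in\nc,\quad A_i\in\fg,
\]
with $c_i=0$ for $i\notin\cS$. We put $\xi_A=(A_1,\dots,A_N)\in\fg^N$.
\end{defn}

Note that $\cA_x$ contains the constant functions.

\begin{thm}\label{blocks}
Assume that $|\cS|\ge\max\{1,(d+1)g\}$. Then $\res$ is injective, and the
following conditions on $\psi\in V^*$ are equivalent.
\begin{enumerate}
\item[(a)] $\psi\in\res(\cB)$.
\item[(b)] For every $x\in G^N$,
\begin{equation}\label{ward}
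\psi(\xi_A\,v(x))=0\qquad\text{for all }A\in\cA_x .
\end{equation}
\item[(c)] Equation \eqref{ward} holds for all $x$ in a Zariski dense subset of
$G^N$.
\end{enumerate}
\end{thm}

The main point is to pass from (c) to (a). We first extend $\psi$ to all
descendants over open subsets of $Y$, where the null vector equations can be
solved for the zero modes. We then show that the local extensions agree and have
no poles.

\subsection{Local blocks}\label{local}
Let $D\subset X$ be a nonempty finite set containing no $p_i$, and set
\[
\fa=\{A\in\gout: A|_D=0\},\qquad T=\hat\fg_N/(\fa+\fp+\nc\mathbf c).
\]
We have $\fa\cap\fp=0$. By Serre duality,
\[
T=\fg\otimes H^1(X,\cO_X(-D))=\fg\otimes H^0(X,K_X+D)^*.
\]
The class of $az_i^{-1}$ is $a\otimes u_i$, where $u_i$ is the evaluation of
differentials at $p_i$ in the coordinate $z_i$. Put $t_i(x)=e_i(x)\otimes u_i$.
For $J\subset\cS$, let $\Omega_J\subset Y$ be the open set, possibly empty, on
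which the vectors $t_j(x)$, $j\in J$, form a basis of $T$.

\begin{defn}
Let $\cE_\mu(\Omega)$ be the space of linear maps $\Psi:\cU\to\cO_\mu(\Omega)$
such that
\begin{equation}\label{defE}
\Psi(\fa\,\cU)=0,\qquad \Psi(ub)=\Psi(u)\cdot b(0)\quad(u\in\cU,\ b\in\fp).
\end{equation}
\end{defn}

Thus $\cE_{\boldsymbol\lambda}(Y)$ is the space of $\fa$-invariant linear forms on
$\bV$, and $\Psi(1)$ is the restriction of $\Psi$ to $V$.

Choose a basis of a complement of $\fa\oplus\fp\oplus\nc\mathbf c$ in $\hat\fg_N$.
By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in it form a
basis of $\cU/\fa\,\cU$ as a right $U(\fp)$-module. An element of
$\cE_\mu(\Omega)$ is therefore given by its values on these monomials, which can
be prescribed freely.

Let $\cE^m\subset\cE_\mu(\Omega)$ consist of the maps that vanish on all products
of fewer than $m$ elements of $\hat\fg_N$. Equivalently, they vanish on the
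ordered monomials of degree less than $m$. For $\Psi\in\cE^m$, the expression
$\Psi(w_1\cdots w_m)$ is symmetric in $w_1,\dots,w_m\in\hat\fg_N$. It vanishes if
one factor is $\mathbf c$, or lies in $\fa$ (move it to the left), or lies in
$\fp$ (move it to the right). So it defines a symmetric $m$-linear form
$\sym_m\Psi$ on $T$ with values in $\cO_\mu(\Omega)$. Every such form occurs, and
the kernel of $\sym_m$ is $\cE^{m+1}$.

When $\mu_i(h_\theta)=k$, define
\[
(F_i\Psi)(u)(x)=\Psi\bigl(u\cdot e_i(x)z_i^{-1}\bigr)(x)
=\sum_a(e_i(x),\tau^a)\,\Psi(u\cdot\tau^az_i^{-1})(x).
\]
Let $\theta_i$ be the tuple with $\theta$ in place $i$ and zero elsewhere.

\begin{lemma}\label{F}
The operator $F_i$ maps $\cE_\mu(\Omega)$ to $\cE_{\mu+\theta_i}(\Omega)$. If
$j\ne i$ and also $\mu_j(h_\theta)=k$, then $F_iF_j=F_jF_i$. If
$\Psi\in\cE^{m+1}$, then $F_i\Psi\in\cE^m$, and at each point $x$
\begin{equation}\label{symbol}
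(\sym_mF_i\Psi)(w_1,\dots,w_m)=(\sym_{m+1}\Psi)(w_1,\dots,w_m,t_i(x)).
\end{equation}
\end{lemma}

\begin{proof}
The functions $(e_i,\tau^a)$ lie in $\cO_{\theta_i}(Y)$, so $F_i\Psi$ takes values
in $\cO_{\mu+\theta_i}(\Omega)$. It clearly vanishes on $\fa\,\cU$. We check the
second condition in \eqref{defE} for three kinds of $b$, which span $\fp$.

Let $b\in\fg^N$. Commuting $b$ to the right gives
\[
(F_i\Psi)(ub)=\sum_a(e_i,\tau^a)\,\bigl(\Psi(u\cdot\tau^az_i^{-1})\cdot b\bigr)
+\sum_a([b_i,e_i],\tau^a)\,\Psi(u\cdot\tau^az_i^{-1}).
\]
Since $(e_i,\tau^a)\cdot b=([b_i,e_i],\tau^a)$, this is $(F_i\Psi)(u)\cdot b$ by the
Leibniz rule.

Let $b=yz_i$ with $y\in\fg$. Fix $x$ and write $y=\Ad(x_i)y'$. Then
\[
(F_i\Psi)(ub)(x)=\bigl(\Psi(u)\cdot\Ad(x_i)[y',e_\theta]\bigr)(x)
+k\,(y',e_\theta)\,\Psi(u)(x),
\]
where the first term uses the action in place $i$. As $\theta$ is the highest
root, $[y',e_\theta]$ lies in ${\rm Lie}\,B$, and its Cartan component is
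$-(y',e_\theta)h_\theta$. By the equivariance under $B^N$, the first term equals
$-\mu_i(h_\theta)(y',e_\theta)\Psi(u)(x)$. The sum is zero, as required.

Finally, suppose that $b(0)=0$ and that $b$ has no term linear in $z_i$. Then
$[b,\tau^az_i^{-1}]$ lies in $\fp$ and has no constant term, so
$(F_i\Psi)(ub)=0$.

The relation $F_iF_j=F_jF_i$ holds because $e_iz_i^{-1}$ and $e_jz_j^{-1}$
commute. The last assertion is immediate from the definition.
\end{proof}

\begin{lemma}\label{solve}
Let $\Omega\subset\Omega_J$ be open, and let $\mu_j(h_\theta)=k$ for $j\in J$. For
each $\varphi\in\cO_\mu(\Omega)$ there is a unique $\Psi\in\cE_\mu(\Omega)$ with
$\Psi(1)=\varphi$ and $F_j\Psi=0$ for all $j\in J$.
\end{lemma}

\begin{proof}
Suppose that $\Psi\in\cE^{m+1}$, $m\ge0$, is killed by all $F_j$. Since the $t_j$
form a basis, \eqref{symbol} gives $\sym_{m+1}\Psi=0$, that is,
$\Psi\in\cE^{m+2}$. Uniqueness follows by induction.

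For existence, choose any $\Psi_0$ with $\Psi_0(1)=\varphi$. Suppose that $\Psi_m$
has been found with $F_j\Psi_m\in\cE^m$ for all $j\in J$, and put
$\phi_j=\sym_mF_j\Psi_m$. Let $t_j^*$ be the basis dual to the $t_j$, so that
$t_j^*(w)\in\cO_{-\theta_j}(\Omega)$ for $w\in T$. The form
\[
\phi(w_1,\dots,w_m,w)=\sum_{j\in J}t_j^*(w)\,\phi_j(w_1,\dots,w_m)
\]
takes values in $\cO_\mu(\Omega)$ and is symmetric in its first $m$ arguments. If
$m\ge1$, applying $\sym_{m-1}$ to $F_lF_j\Psi_m=F_jF_l\Psi_m$ for $j\ne l$ gives
$\phi_j(\dots,t_l)=\phi_l(\dots,t_j)$. Hence $\phi$ is symmetric in all arguments.
Subtract from $\Psi_m$ an element of $\cE^{m+1}$ whose image under $\sym_{m+1}$ is
$\phi$. By \eqref{symbol}, the result $\Psi_{m+1}$ satisfies
$F_j\Psi_{m+1}\in\cE^{m+1}$. For each $u$ the sequence $\Psi_m(u)$ is eventually
constant, and its limit defines the required $\Psi$.
\end{proof}

By \eqref{null}, an element of $\cE_{\boldsymbol\lambda}(Y)$ factors through
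$\bV'$ if and only if it is killed by $F_i$ for all $i\in\cS$. Restricting it to
$\Omega_J$, we obtain the following.

\begin{cor}\label{unique}
If some $\Omega_J$ is nonempty, then an $\fa$-invariant linear form on $\bV'$ that
vanishes on $V$ is zero.
\end{cor}

\subsection{Proof of Theorem \ref{blocks}}\label{proofblocks}
Take for $D$ a single point. Then $\gout=\fg\oplus\fa$ and
$T=\fg\otimes H^0(X,K_X)^*$.

\begin{lemma}\label{codim}
The complement of $\bigcup_{J\subset\cS}\Omega_J$ in $Y$ has codimension at least
two.
\end{lemma}

\begin{proof}
For $g=0$ we have $T=0$ and $\Omega_\emptyset=Y$. Let $g\ge1$. A nonzero
holomorphic differential has $2g-2$ zeros, so any $2g-1$ of the $u_i$ span
$H^0(X,K_X)^*$. For each $i$ we have $|\cS\setminus\{i\}|\ge(d-1)g+2g-1$. By Lemma
\ref{generic}, there is therefore a set $J\subset\cS\setminus\{i\}$ with
$\Omega_J\ne\emptyset$.

Suppose that the preimage of the complement in $G^N$ contains an irreducible
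hypersurface $Z$. For $i$ and $J$ as above, $Z$ is a component of the zero set of
$\det(t_j(x))_{j\in J}$, which is a nonzero function independent of $x_i$. So $Z$
is stable under the $i$-th factor of $G^N$. This holds for every $i$, whence
$Z=G^N$, a contradiction.
\end{proof}

Corollary \ref{unique} now shows that $\res$ is injective. For $A\in\cA_x$,
formula \eqref{null} gives $Av(x)=\xi_Av(x)$ in $\bV'$. So (a) implies (b), and
(b) trivially implies (c).

Assume (c). For each $J$ with $\Omega_J\neq\emptyset$, Lemma \ref{solve} provides
$\Psi_J\in\cE_{\boldsymbol\lambda}(\Omega_J)$ with $\Psi_J(1)=\psi$ and
$F_j\Psi_J=0$ for $j\in J$. We claim that $F_i\Psi_J=0$ also for
$i\in\cS\setminus J$. At a point $x$ over $\Omega_J$ there is a relation
$t_i(x)+\sum_{j\in J}c_jt_j(x)=0$. By the definition of $T$, there is then an
$A\in\fa$ with polar part $e_iz_i^{-1}+\sum_jc_je_jz_j^{-1}$. It belongs to
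$\cA_x$, and \eqref{defE} gives
\[
0=\Psi_J(A)(x)=(F_i\Psi_J)(1)(x)+\sum_{j\in J}c_j(F_j\Psi_J)(1)(x)+\psi(\xi_Av(x)).
\]
By (c), the regular function $(F_i\Psi_J)(1)$ vanishes on a dense set, hence
everywhere. Moreover $F_jF_i\Psi_J=F_iF_j\Psi_J=0$ for $j\in J$. The uniqueness in
Lemma \ref{solve}, with $\mu=\boldsymbol\lambda+\theta_i$, proves the claim.

By the claim and uniqueness, $\Psi_J$ and $\Psi_{J'}$ agree on
$\Omega_J\cap\Omega_{J'}$. For each $u$, the functions $\Psi_J(u)$ thus define a
section of a line bundle on $\bigcup_J\Omega_J$. Since $Y$ is smooth, Lemma
\ref{codim} shows that it extends to $Y$. We obtain
$\Psi\in\cE_{\boldsymbol\lambda}(Y)$ killed by all $F_i$, $i\in\cS$. In other
words, $\Psi$ is an $\fa$-invariant form on $\bV'$ that restricts to $\psi$.

Let $a\in\fg$ be a constant function. As $[a,\fa]\subset\fa$, the form
$\Psi\circ a$ on $\bV'$ is again $\fa$-invariant. It vanishes on $V$, by (c) for
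$A=a$. So it is zero by Corollary \ref{unique}. Therefore $\Psi$ is
$\gout$-invariant, and $\Psi\in\cB$ by Theorem \ref{known}(ii). \qed

\begin{rem}
Geometrically, $T$ is the tangent space at the trivial $G$-bundle to the stack of
$G$-bundles, and the $t_i(x)$ are infinitesimal Hecke modifications. Hecke
modifications were used as coordinates for the Knizhnik--Zamolodchikov--Bernard
equations by Enriquez and Rubtsov \cite{ER}. Here they are made at the marked
points themselves.
\end{rem}

\subsection{Reduced density matrices}
The uniqueness statement also gives a finite form of the Reeh--Schlieder
property.

\begin{thm}\label{rank}
Let all weights be saturated, and let $I$ be a set of $m\ge1$ indices with
\[
N-m\ge\max\{1,\ d(g-1+m)+g\}.
\]
Let $0\ne\psi\in\res(\cB)$ and $w\in V_I=\bigotimes_{i\in I}V_{\lambda_i}$. If
$\psi(w\otimes w')=0$ for all $w'\in\bigotimes_{j\notin I}V_{\lambda_j}$, then
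$w=0$.
\end{thm}

\begin{proof}
We apply Section \ref{local} with the marked points $p_j$, $j\notin I$, and with
$D=\{p_i:i\in I\}$. The space $H^0(X,K_X+D)^*$ has dimension $g-1+m$, and any
$2g-1+m$ of the $u_j$ span it. By Lemma \ref{generic}, some $\Omega_J$ is
nonempty.

Write $\psi=\res\Psi$. For $w\in V_I$, let $\Psi_w=\Psi(w\otimes\,\cdot\,)$, a form
on $\bigotimes_{j\notin I}L_{\lambda_j}$. If $A\in\gout$ is regular on $D$, then
\begin{equation}\label{move}
\Psi_w\circ A=-\Psi_{A(D)w},\qquad A(D)=(A(p_i))_{i\in I}\in\fg^I .
\end{equation}
In particular $\Psi_w$ is $\fa$-invariant. By Corollary \ref{unique}, the
hypothesis on $w$ forces $\Psi_w=0$. Since $A(D)$ takes every value in $\fg^I$,
\eqref{move} shows that $\{w:\Psi_w=0\}$ is a submodule of the irreducible
$\fg^I$-module $V_I$. It is proper because $\psi\ne0$, so it is zero.
\end{proof}

\section{Parent Hamiltonians}

\subsection{The interaction}\label{interaction}
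Let $\Lambda=\nz\omega_1+\nz\omega_2$ be a lattice in $\nc$. The set of
\emph{sites} $\Xi\subset\nc$ is any nonempty finite union of cosets of $\Lambda$.
The square, triangular, honeycomb and kagome lattices are of this form. Fix a
saturated weight $\lambda$, and attach to each site the space $V_\lambda^*$ with a
$G_c$-invariant inner product. The spin operator $S_q^a$ at the site $q$ is the
transpose of $\tau^a$. It is self-adjoint.

Fix $M\ge2$, put $n=dM$, and choose a positive integer $\ell$ with
$\ell(\ell-1)\ge n$. Let
\[
\Pi=\Xi\cap\{s_1\omega_1+s_2\omega_2:0\le s_1,s_2<\ell\}.
\]
The sets $\Pi+\omega$, $\omega\in\Lambda$, are called \emph{boxes}. They cover
$\Xi$, and two boxes that differ by $\omega_1$ or $\omega_2$ share at least $n$
sites. A \emph{cluster} is a set of $n+1$ sites contained in some box.

Let $I=\{q_0,\dots,q_n\}$ be a cluster and let $y=(y_p)_{p\in I}\in\fg^I$. Set
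\begin{equation}\label{cramer}
\begin{gathered}
t_p=y_p\otimes(1,p,\dots,p^{M-1})\in\fg\otimes\nc^M,\\
c_{q_r}=(-1)^r\det(t_{q_0},\dots,\widehat{t_{q_r}},\dots,t_{q_n}),\qquad
A_I(z)=\sum_{p\in I}\frac{c_p\,y_p}{z-p}.
\end{gathered}
\end{equation}
Cramer's rule gives $\sum_pc_pt_p=0$, that is,
\begin{equation}\label{moments}
\sum_{p\in I}c_p\,p^j\,y_p=0\qquad(0\le j<M).
\end{equation}
Consequently $A_I(z)=O(|z|^{-M-1})$ at infinity.

For $q\in\Xi$, let $A_{I,q}(y)$ be the constant term of the Laurent expansion of
$A_I$ in $z-q$. Each product $c_py_p$ is linear in every component of $y$. It is
also $G$-equivariant, because $\det\Ad=1$. So $A_{I,q}$ is a $G$-map
$\fg^{\otimes I}\to\fg$.

Let $V'_\lambda\cong V_{\lambda+\theta}$ be the submodule of $\fg\otimes V_\lambda$
spanned by the vectors $\Ad(x)e_\theta\otimes xv_\lambda$, $x\in G$, and give it a
$G_c$-invariant inner product. Restrict the linear map
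\[
(\fg\otimes V_\lambda)^{\otimes I}\to V_\lambda^{\otimes I},\qquad
\bigotimes_{p\in I}(y_p\otimes w_p)\mapsto(A_{I,q}(y),\tau^a)\bigotimes_{p\in I}w_p
\]
to $(V'_\lambda)^{\otimes I}$, and let $W_{I,q}^a$ be the transpose of the
restriction.

\begin{defn}
The interaction consists of the operators
\[
\Phi_{I,q,q'}=\sum_{a,b}S_{q'}^b\,(W_{I,q'}^b)^\dagger\,W_{I,q}^a\,S_q^a ,
\]
where $I$ is a cluster and $q,q'\in\Xi$. The \emph{support} of this term is
$I\cup\{q,q'\}$.
\end{defn}

\begin{prop}\label{decay}
Each term acts on at most $dM+3$ spins and commutes with $G_c$, and
$\Phi_{I,q,q'}^\dagger=\Phi_{I,q',q}$. The family of terms is invariant under
$\Lambda$, and for some constant $\kappa$
\[
\|\Phi_{I,q,q'}\|\le\kappa\,(1+\dist(q,I))^{-M-1}(1+\dist(q',I))^{-M-1}.
\]
The terms whose support contains a given site have finite total norm. Those among
them with support of diameter at least $R$ have total norm $O(R^{1-M})$.
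\end{prop}

\begin{proof}
The operator $\sum_aW^a_{I,q}S^a_q$ intertwines unitary representations of $G_c$,
which gives the first sentence. Reordering $I$ changes only the sign of $A_I$.
Translating $I$ multiplies all $t_p$ by one unipotent matrix, which leaves the
$c_p$ unchanged. This proves the invariance under $\Lambda$. There are finitely
many clusters up to translation, so the norm estimate follows from
$A_I(z)=O(|z|^{-M-1})$.

At most $n+3$ translates of a term contain a given site in their support. So it
suffices to sum over $q,q'$ for finitely many clusters. If the support has
diameter at least $R$, then $q$ or $q'$ is at distance at least $R/2-O(1)$ from
$I$. The remaining assertions follow from
$\sum_{|q|\ge R}|q|^{-M-1}=O(R^{1-M})$.
\end{proof}

\subsection{Ground states on the torus}
Let $\Gamma\subset\Lambda$ be a sublattice of finite index such that $\Pi$ maps
injectively to the torus $X=\nc/\Gamma$. We take the $N$ points of $\Xi/\Gamma$ as
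marked points, all with weight $\lambda$ and with local coordinates $z-p$. The
Hilbert space is then $V^*$. Reading all sites modulo $\Gamma$, and keeping the
order of the factors, we define
\[
C_I=\sum_{q\in\Xi}\sum_aW^a_{I,q}S^a_q,\qquad
H_\Gamma=\sum_{I\bmod\Gamma}\ \sum_{q,q'\in\Xi}\Phi_{I,q,q'}
=\sum_{I\bmod\Gamma}C_I^\dagger C_I .
\]
The sums converge absolutely. Thus $H_\Gamma$ is the Hamiltonian of our
interaction with periodic boundary conditions.

\begin{thm}\label{torus}
For every such $\Gamma$ we have $H_\Gamma\ge0$, and $\res$ is an isomorphism of
$\cB$ onto $\ker H_\Gamma$. In particular the zero energy states are singlets, and
\[
\dim\ker H_\Gamma=\sum_{\mu\in P_k}\chi_\lambda(s_\mu)^N .
\]
\end{thm}

For the proof, regard $x\in G^N$ as a $\Gamma$-periodic function on $\Xi$, and
take $y_p=e_p(x)$ in \eqref{cramer}. By \eqref{moments} for $j=0,1$ and by
\eqref{zeta},
\begin{equation}\label{periodize}
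\tilde A_I(z):=\sum_{\gamma\in\Gamma}A_I(z+\gamma)=\sum_{p\in I}c_p\,e_p\,\zeta(z-p),
\end{equation}
and this function belongs to $\cA_x$. Each $A_I$ is subject to the $M$ conditions
\eqref{moments}. The next lemma says that nothing is lost by imposing them.

\begin{lemma}\label{span}
For $x$ in a nonempty Zariski open subset of $G^N$, the functions $\tilde A_I$
span $\cA_x$.
\end{lemma}

\begin{proof}
We require that the vectors $t_p$ attached to any $n$ sites of any one box form a
basis of $\fg\otimes\nc^M$. The sites of a box are distinct modulo $\Gamma$, and
any $M$ of the vectors $(1,p,\dots,p^{M-1})$ are independent. So each of these
conditions holds on a nonempty open set, by Lemma \ref{generic}. Modulo $\Gamma$
they are finite in number. Fix $x$ satisfying all of them. We use two
consequences.

First, the relations $\sum_pc_pt_p=0$ supported in a box are spanned by the
relations \eqref{cramer} of the clusters in that box. Indeed, fix $n$ of its sites
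and adjoin the others one at a time. Second, a $\fg$-valued polynomial $P$ of
degree less than $M$ is zero if $(P(p),e_p)=0$ at $n$ sites of a box.

Let $\zeta^*(z)=\zeta(z)-\alpha z-\beta\bar z$ be the periodic function of
Appendix B. Every $A\in\cA_x$ can be written uniquely as
\[
A=A^0+\sum_{p\in\Xi/\Gamma}c_p\,e_p\,\zeta^*(z-p),\qquad
A^0\in\fg,\quad\sum_pc_pe_p=0 .
\]
For the function \eqref{periodize}, equations \eqref{moments} give
$A^0=-\beta\sum_{p\in I}c_p\,\bar p\,e_p$.

Let $\phi$ be a linear form on $\cA_x$ that kills all $\tilde A_I$. Write it as
\[
\phi(A)=(b,A^0)+\sum_{p\in\Xi/\Gamma}a_pc_p,
\]
with $b\in\fg$ and a $\Gamma$-periodic function $a$ on $\Xi$. By the first
consequence, the numbers $a_p-\beta\bar p\,(b,e_p)$ are orthogonal to all
relations among the $t_p$ in a box. So each box has a $\fg$-valued polynomial $P$
of degree less than $M$ such that, at its sites,
\begin{equation}\label{P}
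a_p=(P(p)+\beta\bar p\,b,\ e_p).
\end{equation}
By the second consequence, adjacent boxes have the same $P$. Hence \eqref{P} holds
on all of $\Xi$ with a single polynomial.

Now $a_p$ and $e_p$ are $\Gamma$-periodic. Comparing \eqref{P} at $p$ and
$p+\gamma$, and using the second consequence again, we find
\[
P(z+\gamma)-P(z)+\beta\bar\gamma\,b=0\qquad(\gamma\in\Gamma).
\]
Thus the derivative of $P$ is periodic, so $P=P_0+P_1z$ and
$\gamma P_1+\beta\bar\gamma b=0$ for all $\gamma\in\Gamma$. Since $\beta\neq0$ and
$\Gamma$ spans $\nc$ over $\mathbb R$, we get $P_1=b=0$. Then
$\phi(A)=(P_0,\sum_pc_pe_p)=0$ for every $A\in\cA_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Clearly $H_\Gamma\ge0$ and $\ker H_\Gamma=\bigcap_I\ker C_I$. For $\psi\in V^*$,
the linear form $C_I\psi$ is defined on the span of the vectors
\[
v_I(x)=\bigotimes_{p\in I}(e_p\otimes x_pv_\lambda)\otimes
\bigotimes_{p\in(\Xi/\Gamma)\setminus I}x_pv_\lambda .
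\]
The constant term of $\tilde A_I$ at $q$ is $\sum_\gamma A_{I,q+\gamma}$. So the
definition of $C_I$ gives
\begin{equation}\label{CI}
(C_I\psi)(v_I(x))=\psi\bigl(\xi_{\tilde A_I}v(x)\bigr).
\end{equation}
Theorem \ref{blocks} applies, because $N\ge\ell^2>n\ge d+1$. If
$\psi\in\res(\cB)$, condition (b) and \eqref{CI} give $C_I\psi=0$ for all $I$.
Conversely, if all $C_I\psi$ vanish, then \eqref{CI} and Lemma \ref{span} give
condition (c). The dimension is given by Theorem \ref{known}(iii).
\end{proof}

When $\cB\neq0$, the Hamiltonian is \emph{frustration-free}: its ground states
minimize every summand $C_I^\dagger C_I$. These summands have tails, and the tails
cannot be avoided.

\begin{cor}\label{nogo}
Let $0\ne\psi\in\ker H_\Gamma$. An operator that acts on at most $(N-1)/(d+1)$
sites and has $\psi$ as an eigenvector is a scalar. In particular, a Hamiltonian
that is a sum of such operators, each minimized by $\psi$, is a scalar.
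\end{cor}

\begin{proof}
Subtracting the eigenvalue, we get an operator $h$ on $V_I^*$ with
$(h\otimes1)\psi=0$. Every vector $w$ in the image of the transpose of $h$
satisfies the hypothesis of Theorem \ref{rank} with $g=1$. So $h=0$.
\end{proof}

\subsection{Examples}
\hspace{1in}

\noindent{\bf 1. The case $\fsl_r$.}
Let $V_\lambda$ be the $k$-th symmetric power of $\nc^r$.

\begin{cor}\label{slr}
If $r$ divides $N$, then $\dim\ker H_\Gamma=\binom{k+r-1}{k}$.
\end{cor}

\begin{proof}
The eigenvalues $a_1,\dots,a_r$ of $s_\mu$ are distinct, have product $1$, and have
a common $(k+r)$-th power $\nu$. Thus $\nu^r=1$, and
$(1-\nu u^{k+r})/\prod_j(1-a_ju)$ is a polynomial in $u$ of degree $k$. Its
leading coefficient is $(-1)^{r+1}\nu$, and it equals the complete symmetric
function $\chi_\lambda(s_\mu)$. Hence $\chi_\lambda(s_\mu)^r=1$, and the dimension
is $|P_k|$.
\end{proof}

\noindent{\bf 2. The case $\fsl_2$, $k=1$.}
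Let $N=2m$. Choose representatives $p\in\nc$ of the sites, with sum $Z$. Let
$\mathcal T$ be the two dimensional space of entire functions $\Theta$ such that
$\Theta(w)/\sigma(w-Z/2)^2$ is $\Gamma$-periodic. For a set $Q$ of $m$ sites, let
$\psi_Q$ be the value of $\psi$ on the tensor with $f_\theta v_\lambda$ at the
sites of $Q$ and $v_\lambda$ elsewhere. These values determine a singlet.

\begin{prop}\label{KLstates}
The ground states of $H_\Gamma$ are exactly the singlets with
\[
\psi_Q=\Theta\Bigl(\sum_{q\in Q}q\Bigr)\prod_{\{q,q'\}\subset Q}\sigma(q-q')^2\
\prod_{q\in Q}\ \prod_{p\ne q}\sigma(q-p)^{-1},\qquad\Theta\in\mathcal T .
\]
\end{prop}

These are the wave functions of Nielsen and Sierra \cite{NS}, who identified them
on the square lattice with the Kalmeyer--Laughlin states. We check that they are
our conformal blocks.

\begin{proof}
For $\Psi\in\cB$, consider the correlation function $E(w_1,\dots,w_m)$ of $m$
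currents $f_\theta(w_a)$ and the vector $v_\lambda^{\otimes N}$. By
\cite[\S2.4]{TUY}, it is a symmetric meromorphic function on $X^m$, regular when
all insertion points are distinct. Its expansion as $w_a$ approaches another
insertion point is given by the action of the modes of the current at that point.

So $E$ has at most simple poles at $w_a=p$, and its iterated residue at the points
of $Q$ is $\psi_Q$. At $w_a=w_b$ it is regular, with value given by the insertion
of $(f_\theta z^{-1})^2v_0$. This vector is zero in $L_0$ at level one. By
symmetry, $E$ vanishes there to second order. Therefore
\[
\Theta=E\cdot\prod_{a,p}\sigma(w_a-p)\prod_{a<b}\sigma(w_a-w_b)^{-2}
\]
is entire. Put $w=\sum_aw_a$. By \eqref{sigma}, the shift $w_a\mapsto w_a+\gamma$
multiplies both $\Theta$ and $\sigma(w-Z/2)^2$ by $e^{\eta(\gamma)(2w-Z+\gamma)}$.
On each hyperplane $w={\rm const}$, the function $\Theta$ is thus periodic under a
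full lattice, hence constant. So $\Theta$ depends only on $w$ and lies in
$\mathcal T$. Taking residues gives the formula. As $\Theta$ determines $\psi$, the
map $\cB\to\mathcal T$ is injective, and it is bijective by Corollary \ref{slr}.
\end{proof}

\noindent{\bf 3. The case $\fsl_2$, $k\ge1$.}
Let $N$ be even, and let $\psi_0,\psi_1$ be a basis of the level one ground
states, regarded as functions on $G^N$. Multiplying $k$ such functions amounts to
taking the tensor product of $k$ states and projecting onto spin $k/2$ at each
site. This is how the non-Abelian chiral spin liquids are defined in
\cite{GT,GST}.

\begin{prop}\label{GTstates}
For spin $k/2$, the $k+1$ states $\psi_0^{\,j}\psi_1^{\,k-j}$, $0\le j\le k$, form
a basis of the space of ground states of $H_\Gamma$.
\end{prop}

\begin{proof}
The spaces $\cA_x$ do not depend on $k$, and $\psi\mapsto\psi\cdot\xi_A$ is a
derivation. So products of solutions of \eqref{ward} are solutions. The $k+1$
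products are independent because $\psi_0/\psi_1$ is not constant. Now apply
Theorems \ref{blocks} and \ref{torus} and Corollary \ref{slr}.
\end{proof}

\begin{ex}
On the square lattice take $\fg=\fsl_2$ and $M=2$, so that $n=6$ and $\ell=3$. A
cluster consists of seven sites of a $3\times3$ square. Each term couples a
cluster to at most two further spins, with a strength bounded by the inverse cube
of each of the two distances. On every $L_1\times L_2$ torus with $L_1,L_2\ge3$
and $L_1L_2$ even, the model of spin $k/2$ has ground state degeneracy exactly
$k+1$.
\end{ex}

\subsection{Arbitrary genus}
We return to the setting of Theorem \ref{blocks}, with $\fa$ and $T$ as in Section
\ref{proofblocks}. The weights outside $\cS$ play the role of pinned anyons. Let
$I\subset\cS$ have $dg+1$ elements and let $y\in\fg^I$. Let $c_i$ be the signed
maximal minors of the vectors $y_i\otimes u_i\in T$, as in \eqref{cramer}. Since
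$\sum_ic_i\,y_i\otimes u_i=0$, there is a unique $A_I\in\fa$ with polar part
$\sum_ic_iy_iz_i^{-1}$. It is multilinear and $G$-equivariant in $y$. From its
constant terms at $p_1,\dots,p_N$ define $W^a_{I,j}$ as in Section
\ref{interaction}, and put
\[
C_I=\sum_{j,a}W^a_{I,j}S^a_j,\qquad
H_X=\sum_a\Bigl(\sum_jS_j^a\Bigr)^2+\sum_IC_I^\dagger C_I .
\]

\begin{thm}\label{anygenus}
Assume that $|\cS|\ge\max\{1,(d+1)g\}$. Then $H_X\ge0$ is a sum of
$G_c$-invariant terms, each acting on at most $dg+3$ spins, and $\res$ is an
isomorphism of $\cB$ onto $\ker H_X$.
\end{thm}

\begin{proof}
The first assertion is clear. Formula \eqref{CI} holds with $A_I$ in place of
$\tilde A_I$, and the first summand of $H_X$ imposes \eqref{ward} for constant
$A$. By Theorem \ref{blocks}, it remains to see that the constants and the $A_I$
span $\cA_x$ for $x$ over a nonempty $\Omega_J$.

Let $A\in\cA_x$. For $i\in\cS\setminus J$ the function $A_{J\cup\{i\}}$ has a pole
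at $p_i$. Subtracting multiples of these functions and a constant, we may assume
that $A\in\fa$ and that $A$ has poles only at the $p_j$, $j\in J$. Its residues
then give a linear relation among the basis vectors $t_j(x)$. So $A$ has no poles,
and $A=0$.
\end{proof}

For $g=0$ this is a Hamiltonian of the kind introduced in \cite{NCS1}.

\section{Discussion}

We have obtained the WZW chiral spin liquids on a torus as the exact and only
ground states of a symmetric interaction that does not depend on the size of the
system. Two facts were used. The null vectors at sufficiently many sites determine
the zero modes of the currents. And on a torus, the Ward identities with rapidly
decaying test functions already span all the others.

The number of spins in a term grows linearly with the exponent $M$, and we do not
claim that $dM+3$ is minimal. Corollary \ref{nogo} excludes frustration-free
interactions of finite range. It does not exclude frustrated ones, nor a single
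interaction that decays faster than every power.

The main open question is whether $H_\Gamma$ has a spectral gap bounded below
uniformly in $\Gamma$. Our argument determines the kernel by algebraic means and
gives no estimate of the first positive eigenvalue.

\appendix
\section{Highest root vectors in general position}

\begin{lemma}\label{generic}
Let $E$ be a vector space of dimension $m$, and let $(u_i)_{i\in I}$ be a finite
family in $E$, any $s$ members of which span $E$. If $|I|\ge(d-1)m+s$, there is a
subset $J\subset I$ such that the vectors $\Ad(x_j)e_\theta\otimes u_j$, $j\in J$,
form a basis of $\fg\otimes E$ for all $x$ in a nonempty Zariski open subset of
$G^I$.
\end{lemma}

\begin{proof}
Choose successively disjoint subsets $J_1,\dots,J_d$ of $I$, each indexing a basis
of $E$. This is possible because at least $s$ indices remain before each choice.
The orbit of $e_\theta$ spans the irreducible module $\fg$, so it contains a basis
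$\Ad(b_1)e_\theta,\dots,\Ad(b_d)e_\theta$. Put $J=\bigcup_aJ_a$, and $x_j=b_a$ for
$j\in J_a$. At this point the vectors form a basis, and this is an open condition.
\end{proof}

\section{Formulas for Weierstrass functions}

The Weierstrass zeta function of a lattice $\Gamma$ is
\begin{equation}\label{zeta}
\zeta(z)=\frac1z+\sum_{\gamma\in\Gamma\setminus\{0\}}
\Bigl(\frac1{z+\gamma}-\frac1\gamma+\frac z{\gamma^2}\Bigr).
\end{equation}
It satisfies $\zeta(z+\gamma)=\zeta(z)+\eta(\gamma)$ with an additive function
$\eta$ on $\Gamma$. There are unique $\alpha,\beta\in\nc$ with
$\eta(\gamma)=\alpha\gamma+\beta\bar\gamma$, and then
$\zeta^*(z)=\zeta(z)-\alpha z-\beta\bar z$ is $\Gamma$-periodic. We have
$\beta\ne0$, since otherwise $\zeta^*$ would be an elliptic function with a single
simple pole.

The sigma function is entire and odd. Its zeros are the points of $\Gamma$, they
are simple, and $\sigma'(0)=1$. For $\gamma\in\Gamma$,
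\begin{equation}\label{sigma}
\sigma(z+\gamma)=\pm\,e^{\eta(\gamma)(z+\gamma/2)}\,\sigma(z),
\end{equation}
where the sign depends only on $\gamma$.

\end{document}
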